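\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\seg}[2]{\overline{#1\,#2}}
\newcommand{\contAG}{\textsc{Contiguous Art Gallery}}

\title{Contiguous Art Gallery, One Step from a Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contiguous art gallery problem asks to split the boundary of a simple polygon with $n$ vertices into the fewest chains such that each chain is visible from a single point. De Berg, Conradi, van der Hoog and Staals solved it in $O(kn^2\log^2 n)$ time and $O(n^2)$ space, where $k$ is the optimal number of chains. They run a greedy procedure from starting points derived from a line arrangement. We give a simpler proof of their theorem by showing that no such construction is needed: it suffices to run the greedy procedure from every vertex and to discard its first step. With only $n$ runs, each step can be computed from scratch by a binary search. The resulting algorithm has the same running time, uses linear space, and does not assume general position.
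\end{abstract}

\section{Introduction}

The art gallery problem asks for the fewest points that together see a polygon $P$~\cite{chvatal}. It is NP-hard~\cite{leelin} and $\exists\mathbb{R}$-complete~\cite{aam}, even when only the boundary $\partial P$ has to be seen~\cite{stade}. In 2024, Shermer proposed the \contAG{} problem, where each guard is responsible for one contiguous piece of $\partial P$. Throughout, $n$ is the number of vertices of $P$ and $k$ is the optimal number of guards.

Three groups independently found polynomial-time algorithms, which appeared together at SoCG'25~\cite{merged}. All use the \emph{greedy step}, which moves from a boundary point $u$ to the farthest point $f(u)$ such that one guard sees the boundary between them. Repeating this step from any point uses at most $k+1$ guards, so the difficulty is to find the right starting point. Merrild, Rysgaard, Schou and Svenning~\cite{merrild} keep walking around the polygon, and prove that $O(kn^3)$ revolutions suffice. Biniaz, Maheshwari, Mitchell, Odak, Polishchuk and Shermer~\cite{biniaz} try $O(n^4)$ starting points. Robson, Spalding-Jamieson and Zheng~\cite{robson} compose $f$ with itself symbolically.

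De Berg, Conradi, van der Hoog and Staals~\cite{bchs} obtained $O(kn^2\log^2 n)$ time and $O(n^2)$ space. They extract $O(n^2)$ starting points from the arrangement of the lines through the edges, and build a data structure that evaluates $f$ in $O(\log^2 n)$ time. De Berg, Conradi, van der Hoog and Rotenberg~\cite{bchr} later reached the optimal time $O(n\log n)$. Their proof introduces three families of dominating guards. One family supplies $O(n)$ starting points, which they compute with a sliding window.

We reprove the theorem of~\cite{bchs}. Our aim is a short proof, and we do not match the running time of~\cite{bchr}. We show that \emph{there is a vertex $x$ such that the greedy procedure started at $f(x)$ is optimal}. As far as we know, this has not been observed before. It removes the arrangement, the dominating guards and the data structure for $f$. Our only external tools are three classical subroutines, stated in Lemmas~\ref{lem:textbook} and~\ref{lem:ghlst}.

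\section{Preliminaries}

We work in the real RAM. The polygon $P$ is a closed set, and $g$ \emph{sees} $p$ if $\seg{g}{p}\subseteq P$. We parametrize $\partial P$ counterclockwise by the reals modulo $n$, with the vertices at the integers, and use the same letter for a number and its point. For $u<v$, the \emph{chain} $[u,v]$ is the boundary from $u$ to $v$, and $(u,v)$ is the corresponding open chain. A \emph{guard} is a pair $(g,[u,v])$ such that $g$ sees all of $[u,v]$. We want the fewest guards whose chains cover $\partial P$.

A point is \emph{left of} $a\to b$ if it lies in the closed half-plane to the left of this directed line, and \emph{strictly left} if it lies in the open one. If $a=b$, every point is left and none is strictly left. The \emph{visibility core} $K[u,v]$ is the set of points that are left of all edges meeting $(u,v)$. Since $P$ lies locally to the left of its edges, a point that sees $[u,v]$ belongs to $K[u,v]$. As a converse we use the classical description of the kernel of a polygon~\cite{leeprep}, in a form that allows self-intersections.

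\begin{lemma}\label{lem:curve}
Let $\Gamma$ be a closed directed polygonal curve in $P$, and let $z$ be left of all its segments. If $z$ lies on $\Gamma$ or is strictly left of some segment, then $z$ sees all of $\Gamma$.
\end{lemma}

\begin{proof}
Joining $z$ to each segment of $\Gamma$ gives triangles that are counterclockwise or flat. The winding number of $\Gamma$ around a generic point is therefore the number of triangles containing that point. It is zero outside $P$, because the exterior of $P$ is connected and unbounded. So all triangles that are not flat lie in $P$, and $z$ sees their segments. Every other segment is collinear with $z$, so $z$ sees all of it as soon as it sees one of its points. As $z$ sees some point of the connected curve $\Gamma$, it sees all of $\Gamma$.
\end{proof}

Taking $\Gamma=\partial P$ shows that $k=1$ if and only if $K[0,n]\neq\emptyset$. Until Section~\ref{sec:algorithm} we assume $k\ge2$.

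Let $f(u)$ be the largest $v$ such that some point sees $[u,v]$. The maximum exists by compactness. The function $f$ is nondecreasing, and $f(u+n)=f(u)+n$. Moreover $\lfloor u\rfloor+2\le f(u)<u+n$, since a vertex sees both its edges and $k\geq 2$.

\begin{observation}\label{obs:greedy}
The number $k$ is the least $m$ such that $f^m(u)\ge u+n$ for some $u$.
\end{observation}

\begin{proof}
If $f^m(u)\ge u+n$, then the first $m$ greedy chains from $u$ cover $\partial P$. Conversely, shrink the chains of an optimal solution to a partition $u_0<\dots<u_k=u_0+n$. Then $f^i(u_0)\ge u_i$ by induction.
\end{proof}

We call $u$ an \emph{optimal start} if $f^k(u)\ge u+n$.

\section{Technical overview and contribution}

Suppose that no point $f(x)$, with $x$ a vertex, is an optimal start. A fixed-point argument then gives $k$ greedy chains that partition $\partial P$ exactly. We show that one of their guards sees its chain under an angle of at most $\pi$ (Lemma~\ref{lem:wide}). Such a guard is held in place by two edges of its chain. Consequently, starting at the first vertex $x$ of this chain gains nothing, and the chain ends at $f(x)$ (Lemma~\ref{lem:narrow}). This is a contradiction.

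With $n$ starting points, we can afford $O(n\log^2 n)$ time per greedy step. We binary search for the edge containing $f(u)$. In each round, Lemma~\ref{lem:curve} leaves only $O(n)$ guard positions to try.

Several ideas come from earlier work. Classifying guards by their angle is due to~\cite{bchs}. So is the idea behind Lemma~\ref{lem:wide}, which is to inspect the guard responsible for a blocking vertex. Lemma~\ref{lem:narrow} is related to the ``good dominators'' of~\cite{bchr}. Discarding the first greedy step is equivalent to extending the first chain backwards, as Biniaz et al.~\cite{biniaz} do from their larger set of starting points. Trying the corners of a feasible region to maximize progress on the last edge appears in~\cite{biniaz,merrild}.

\section{Structuring greedy guards}

\begin{definition}
A guard $(g,[u,v])$ is \emph{tight} if $v=f(u)$, neither $u$ nor $v$ is a vertex, and $g$ is strictly left of the edges containing $u$ and $v$.
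\end{definition}

Let $(g,[u,v])$ be tight. As $p$ moves from $u$ to $v$, the ray from $g$ through $p$ never turns clockwise, because $g\in K[u,v]$. If $p$ passes through $g$ itself, we let the ray turn counterclockwise across the exterior angle of $P$ at $g$. The total amount of turning is the \emph{angle} $\theta$ of the guard. The guard is \emph{narrow} if $\theta\le\pi$, and \emph{wide} otherwise.

\subsection{Replacing the start of a narrow guard.}

We first give a condition under which one point sees farther than another.

\begin{lemma}\label{lem:farther}
Let $h$ see $[a,v]$, where $v$ is not a vertex. If $z\in K[a,v]$ is left of $h\to a$ and strictly left of $v\to h$, then $z$ sees $[a,v']$ for some $v'>v$.
\end{lemma}

\begin{proof}
Take a disk centered at $v$ that meets $P$ in a half-disk, and a point $q\ne v$ of $\seg{v}{h}$ in this disk. For $v'>v$ close enough to $v$, the segment $\seg{v'}{q}$ lies in the half-disk, $K[a,v']=K[a,v]$, and $z$ is strictly left of $v'\to q$. Apply Lemma~\ref{lem:curve} to the curve that follows $[a,v']$ and returns to $a$ via $q$ and $h$.
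\end{proof}

\begin{lemma}\label{lem:narrow}
If a tight guard $(g,[u,v])$ is narrow, then $f(\lceil u\rceil)=v$.
\end{lemma}

\begin{proof}
Measure polar angles around $g$, starting from the ray through $u$. Call an edge of the chain \emph{radial} if its line contains $g$. The first and last edges are not radial, so all points of $(u,v)$ other than $g$ have polar angles in $(0,\theta)\subseteq(0,\pi)$. Hence every radial edge lies on a ray from $g$ at some angle $\gamma\in(0,\theta)$, and is directed either \emph{inward} or \emph{outward}. A point at angle $\varphi\in(0,\theta)$ is left of this edge if and only if
\[
\varphi\le\gamma\quad\text{(for an inward edge)},\qquad\qquad
\varphi\ge\gamma\quad\text{(for an outward edge)}.
\]
Suppose that some $\varphi\in(0,\theta)$ satisfies all these inequalities. A point $z\neq g$ at angle $\varphi$ and close enough to $g$ is also left of all non-radial edges, so $z\in K[u,v]$. It is left of $g\to u$ and strictly left of $v\to g$. By Lemma~\ref{lem:farther}, this contradicts $v=f(u)$. So two inequalities conflict: there are an inward edge at angle $\alpha$ and an outward edge at angle $\beta$ with $\alpha<\beta$.

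Let $x=\lceil u\rceil$. Both edges belong to $[x,v]$, so the polar angle of $x$ is at most $\alpha$. Suppose that a point $h\ne g$ sees $[x,v]$. Then $h$ is left of both edges, which means that the vector $g-h$ has its direction in $[\alpha,\beta]$. Thus $x$ is on or to the right of the line $h\to g$, and $v$ is strictly left of it. Equivalently, $g$ is left of $h\to x$ and strictly left of $v\to h$. Lemma~\ref{lem:farther}, with $a=x$ and $z=g$, shows that $g$ sees $[x,v']$ for some $v'>v$. This again contradicts $v=f(u)$.

So $g$ is the only point that sees $[x,v]$. As $g$ cannot extend its chain beyond $v$, we get $f(x)=v$.
\end{proof}

\subsection{Finding a narrow guard.}

\begin{lemma}\label{lem:wide}
If the chains of some tight guards cover $\partial P$ and overlap only in their endpoints, then one of these guards is narrow.
\end{lemma}

\begin{proof}
Take any of the guards, $(g,[u,v])$, and assume that it is wide. Rotate the plane so that the line $\ell$ through $g$ and $v$ is horizontal, with $v$ east of $g$. Follow the chain backwards from $v$. It starts strictly below $\ell$, and the ray from $g$ turns clockwise by more than $\pi$. So the chain returns to $\ell$, first at a point $w$ that equals $g$ or lies west of $g$. The chain $[w,v]$ and the segment $\seg{v}{w}\subseteq P$ bound a simple polygon $D\subseteq P$ below $\ell$. A path in $P$ can leave $D$ only through $\seg{v}{w}$, which gives the following.
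\begin{itemize}
\item[$(*)$] Let $s\in D$ lie strictly below $\ell$, or on $\ell$ east of $g$. A segment in $P$ that starts at $s$ and is otherwise strictly below $\ell$ stays in $D$. Apart from $s$, it can meet $\partial P$ only in $(w,v)$.
\end{itemize}

The open segment from $g$ to $v$ meets $\partial P$, since otherwise $g$ could extend its chain beyond $v$. Let $r$ be the point of $\partial P$ on this open segment that is closest to $v$. It exists because the edge of $v$ crosses $\ell$. No edge runs east from $r$, and $\seg{g}{v}\subseteq P$ cannot cross an edge at $r$, so $r$ is a vertex. As $D$ contains a lower half-disk centered at $r$, the exterior angle of $P$ at $r$ contains no downward direction. It does not contain the direction east either, so $r$ is reflex.

Chains of tight guards do not end at vertices, so $r\in(u',v')$ for one of our guards $(g',[u',v'])$. The point $g'$ is left of both edges at $r$. It therefore lies in the cone at $r$ opposite to the exterior angle. Since $g'$ sees $r$ and $\ell$ leaves $P$ at $v$, the point $g'$ is strictly below $\ell$ or on $\seg{r}{v}$. In both cases $g'\in D$, by $(*)$ with $s=r$. Also $g'\neq g$, so the two guards are different and $[u',v']$ avoids $(w,v)$.

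By $(*)$ with $s=g'$, no point of $[u',v']$ is lower than $g'$. If $g'$ lies on its own chain, then it lies in $(u',v')$ by tightness. The only possibility is then $g'=r$, where the exterior angle contains no downward direction. Hence the turning ray of $g'$ never points downward, and its angle is at most $\pi$.
\end{proof}

\section{Discretization of optimal starts}

\begin{theorem}\label{thm:start}
There is a vertex $x$ such that $f(x)$ is an optimal start.
\end{theorem}

\begin{proof}
Suppose not. If $u$ is an optimal start, then so is $f(u)$, as we see by applying $f$ to $f^k(u)\ge u+n$. So no vertex is an optimal start either.

We find an exact partition by the Knaster--Tarski argument. Let $u_0$ be the supremum of the optimal starts in $[0,n]$. Each of these starts $u$ satisfies $f^k(u_0)\ge f^k(u)\ge u+n$. Hence $u_0$ is an optimal start, and $u_0<n$. By monotonicity, all points between $u_0$ and $f^k(u_0)-n$ are optimal starts, so $f^k(u_0)=u_0+n$.

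Put $u_i=f^i(u_0)$. The chains $[u_i,u_{i+1}]$ for $0\le i<k$ cover $\partial P$ and overlap only in their endpoints. Every $u_i$ is an optimal start, so it is neither a vertex nor the image of a vertex under $f$.

Choose a point $g_i$ that sees $[u_i,u_{i+1}]$. If $g_i$ were on the line of the edge containing $u_{i+1}$, it would see that whole edge, contradicting $u_{i+1}=f(u_i)$. If it were on the line of the edge containing $u_i$, it would likewise see that whole edge, and then $u_{i+1}=f(\lfloor u_i\rfloor)$. So all $k$ guards are tight. By Lemma~\ref{lem:wide}, one of them is narrow. For this guard, Lemma~\ref{lem:narrow} gives $u_{i+1}=f(\lceil u_i\rceil)$, a contradiction.
\end{proof}

\section{Computing a greedy guard}

We use the following classical subroutines. Each needs $O(n)$ space.

\begin{lemma}[See, e.g., \cite{textbook}]\label{lem:textbook}
\textup{(a)} The intersection of $n$ half-planes can be computed in $O(n\log n)$ time. Binary search then intersects it with any segment in $O(\log n)$ time.

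\textup{(b)} The set of points seen by $u\in\partial P$ is a union of $O(n)$ triangles with apex $u$, some possibly flat. A rotational sweep lists them in angular order in $O(n\log n)$ time.
\end{lemma}

\begin{lemma}[Guibas, Hershberger, Leven, Sharir and Tarjan~\cite{ghlst}]\label{lem:ghlst}
Given an edge $e$, we can preprocess $P$ in $O(n\log n)$ time so that, for any $z\in P$, the subsegment of $e$ visible from $z$ can be found in $O(\log n)$ time.
\end{lemma}

Fix $u$ and an integer $j>u$, and write $K=K[u,j+1]$. The \emph{candidates} are the vertices of $K$ that see $u$, together with the endpoints of $K\cap s$ for every side $s$ of a triangle $\Delta$ from Lemma~\ref{lem:textbook}(b). All candidates lie in $K$ and see $u$, and every vertex of every $K\cap\Delta$ is a candidate. There are $O(n)$ candidates. We find them in $O(n\log n)$ time by intersecting each side with $K$, and by locating each vertex of $K$ among the sorted triangles.

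\begin{lemma}\label{lem:candidates}
Let $j<v\le j+1$. A candidate that sees $v$ sees all of $[u,v]$. If any point sees $[u,v]$, then some candidate does.
\end{lemma}

\begin{proof}
Note that $K[u,v]=K$. If a candidate $z$ sees $v$, apply Lemma~\ref{lem:curve} to the curve that follows $[u,v]$ and returns to $u$ via $z$.

Now let $g$ see $[u,v]$. Then $g\in K\cap\Delta$ for one of the triangles $\Delta$. This bounded convex polygon contains $g$, so one of its vertices $z$ is left of $v\to g$. Consider the curve that follows $[u,v]$ and returns to $u$ via $g$ and then $z$. It lies in $P$, because $g$ sees $v$ and $g,z,u\in\Delta$. The candidate $z$ lies on this curve and is left of all its segments. By Lemma~\ref{lem:curve}, it sees $[u,v]$.
\end{proof}

\begin{lemma}\label{lem:step}
Given $u$, we can compute $f(u)$ and a point that sees $[u,f(u)]$ in $O(n\log^2 n)$ time and $O(n)$ space.
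\end{lemma}

\begin{proof}
Given an integer $j>u$, compute the candidates. Use Lemma~\ref{lem:ghlst} to find the last point of the edge $[j,j+1]$ that each of them sees. This takes $O(n\log n)$ time. By Lemma~\ref{lem:candidates}, some candidate sees a point after $j$ on this edge if and only if $f(u)>j$. In that case, the best candidate sees the chain from $u$ to $\min\{f(u),j+1\}$. Binary search over $\lfloor u\rfloor+1\le j\le\lfloor u\rfloor+n$ finds the largest $j$ with $f(u)>j$. For this $j$, the minimum equals $f(u)$.
\end{proof}

\section{An $O(kn^2\log^2 n)$-time algorithm.}\label{sec:algorithm}

\begin{theorem}
Given a simple polygon $P$ with $n$ vertices, we can compute a smallest set of contiguous guards covering $\partial P$ in $O(kn^2\log^2 n)$ time and $O(n)$ space, where $k$ is the size of this set.
\end{theorem}

\begin{proof}
Compute $K[0,n]$. If it is not empty, any of its points sees all of $\partial P$. Otherwise $k\ge2$, and we proceed as follows.
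\begin{enumerate}
\item For each vertex $x\in\{0,\dots,n-1\}$, set $a_x=b_x=f(x)$.
\item In each round, replace every $b_x$ by $f(b_x)$. Stop after the first round in which $b_x\ge a_x+n$ for some $x$.
\item Repeat the greedy steps from this $a_x$ and output their guards.
\end{enumerate}
After $m$ rounds, $b_x=f^m(a_x)$. By Observation~\ref{obs:greedy}, the algorithm cannot stop before round $k$. By Theorem~\ref{thm:start}, it stops in round $k$. It therefore outputs $k$ guards that cover $\partial P$. It stores $O(n)$ values and evaluates $f$ a total of $n(k+1)+k$ times, so Lemma~\ref{lem:step} gives the stated bounds.
\end{proof}

\end{document}
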